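\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmap}{Theorem A$^+$}
\newtheorem*{thmb}{Theorem B}

\begin{document}
\title{Uniqueness of minimal diffeomorphisms by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Sagman's theorem that two quasiconformal minimal diffeomorphisms between Riemannian disks coincide if they have $L^1$ Hopf differentials and the same boundary values. The proof consists of a length-area estimate along the leaves of the Hopf differential and a pointwise inequality for quadratic forms on a plane. For conformal metrics, it also shows that quasiconformality can be dropped.
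\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal diffeomorphisms}
Fix Riemannian metrics $\sigma_1,\sigma_2$ on the unit disk $\D$. One calls a diffeomorphism $f:(\D,\sigma_1)\to(\D,\sigma_2)$ \emph{minimal} when its graph $X$ has zero mean curvature for $\sigma_1\oplus\sigma_2$. The induced metric then makes $X$ a Riemann surface on which the projections $h_1,h_2:X\to\D$ are harmonic. Their Hopf differentials $(h_i^*\sigma_i)^{2,0}$ are holomorphic and opposite, and that of $h_1$ is called the Hopf differential of $f=h_2\circ h_1^{-1}$.

We say that $f$ is \emph{quasiconformal} if $X$ can be conformally identified with $\D$ so that $h_1$ and $h_2$ are quasiconformal self-maps of $\D$. This is the sense in which the hypothesis is used in \cite{S}. If the $\sigma_i$ are conformal to the Euclidean metric, it is ordinary quasiconformality of $f$ (see Section \ref{convention}). By boundary values we always mean those of a continuous extension to $\overline\D$.

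For the hyperbolic metric, Bonsante-Schlenker \cite{BS} used anti-de Sitter geometry to show that each quasisymmetric map of the circle has exactly one minimal extension. On closed surfaces of genus at least two, Markovi\'c \cite{M} found that uniqueness in a homotopy class needs no hypothesis on curvature. Our purpose is to give a short proof of the counterpart on the disk, which is the main theorem of \cite{S}.

\begin{thma}[Sagman]
Let $\sigma_1,\sigma_2$ be any Riemannian metrics on $\D$. If two quasiconformal minimal diffeomorphisms $f,g:(\D,\sigma_1)\to(\D,\sigma_2)$ have integrable Hopf differentials and extend the same homeomorphism of $\partial\D$, then $f=g$.
\end{thma}

Integrability cannot be omitted \cite[Example A]{S}. Sagman-\v Sari\'c recently extended the theorem to all conformally hyperbolic surfaces \cite[Corollary 1.13]{SS}, and commented that their inequality does not seem to suffice for removing quasiconformality. On the disk, our argument removes it with little extra work.

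\begin{thmap}
Let $\sigma_1,\sigma_2$ be conformal metrics on $\D$. If two minimal diffeomorphisms $f,g:(\D,\sigma_1)\to(\D,\sigma_2)$ have integrable Hopf differentials and extend the same homeomorphism of $\partial\D$, then $f=g$.
\end{thmap}

\subsection{A length-area inequality}
Away from its zeros, a holomorphic quadratic differential can be written locally as $\phi=dw^2$, with $w=u+iv$. The forms $du$ and $dv$ are globally defined up to sign, and we set them equal to zero at the zeros of $\phi$. All one-forms below are taken up to sign, which does not affect expressions such as $du^2$, $|du\wedge dv|$ or $\int_\gamma|dv|$. We write $\|\phi\|=\int|\phi|=\int|du\wedge dv|$. The space $L^2(\D)$ of one-forms always refers to the Euclidean metric.

\begin{thmb}
Let $\phi=(du+i\,dv)^2$ be a holomorphic quadratic differential on a Riemann surface $X$, and let $h_1,h_2:X\to\D$ be diffeomorphisms such that $\alpha=(h_1)_*du$ and $\beta=(h_2)_*dv$ lie in $L^2(\D)$. If $f=h_2\circ h_1^{-1}$ and another diffeomorphism $g$ of $\D$ extend the same homeomorphism of $\partial\D$, then
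$$\int_\D|\alpha\wedge g^*\beta|\geq\|\phi\|.$$
\end{thmb}

Theorem B takes the place of Markovi\'c's new main inequality, and its method is classical. Integrating along leaves and closing them up with short circular arcs belongs to the theory of the Reich-Strebel inequality \cite{RS}, \cite{MM}. The use of heights instead of lengths is that of Gardiner \cite{Ga} and Strebel \cite{St2}. One can also read Theorem B as a bound for an intersection number, in the spirit of \cite{GM} and of Minsky's inequality \cite{Mi}, which \v Sari\'c-Shima extended to arbitrary surfaces \cite{SSh}. We prove it directly and use none of these results.

\subsection{Outline of the argument}
In \cite{S}, the new main inequality is obtained from a Plateau problem in a product of $\R$-trees, by way of Korevaar-Schoen theory, a retraction due to Guirardel, and polynomial approximation. In \cite{SS} it follows from an energy minimization theorem for pairs of laminations, which is proved with $\R$-trees; an alternative without trees is also sketched there. Both papers then compare the energies of the harmonic maps. These may be infinite, so the comparison is made with Beltrami forms on an exhaustion, and quasiconformality controls the limit.

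We keep from \cite{MM}, \cite{M} and \cite{S} the idea of testing each of two solutions against the other, but we never integrate the energy of a harmonic map. A minimal diffeomorphism splits each $\sigma_i$ into a metric that is conformal on the graph and the square of a one-form of finite energy. Given two minimal diffeomorphisms, measure the one-forms of each in the conformal structure of the other. By linear algebra, this exchange lowers the sum of the energy densities wherever the two structures differ. By Theorem B, it cannot lower the total energy. So the structures agree, and the maps differ by a conformal automorphism that fixes the boundary.

The only global input from the theory of quadratic differentials is the textbook Proposition \ref{leaves}. The proof of Theorem A is complete at the end of Section \ref{proofs}, and Section \ref{general} treats Theorem A$^+$.

\section{Hopf differentials}

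\subsection{Energy and area}
For a metric $a$ and a symmetric $2$-tensor $q$ on a surface, define the energy density
$$e_a(q)=\tfrac12(\operatorname{trace}_a q)\,dA_a,$$
where $dA_a$ is the area element. It is linear in $q$ and depends only on the conformal class of $a$. If $q\geq0$, the arithmetic-geometric mean inequality for the eigenvalues of $q$ gives
\begin{equation}\label{amgm}
e_a(q)\geq dA_q,
\end{equation}
with equality exactly where $q$ is a multiple of $a$. For one-forms $\xi,\eta$ and $q=\xi^2+\eta^2$, the right side is $|\xi\wedge\eta|$.

\begin{lem}\label{exchange}
Let $a,b$ be metrics and $\xi,\eta$ one-forms with $a+\xi^2=b+\eta^2$. Then
$$e_b(\xi^2)+e_a(\eta^2)\leq e_a(\xi^2)+e_b(\eta^2),$$
with equality exactly where $a$ and $b$ are proportional.
\end{lem}

\begin{proof}
Since $\xi^2-\eta^2=b-a$, the right side minus the left side is
$$e_a(b-a)-e_b(b-a)=\big(e_a(b)-dA_b\big)+\big(e_b(a)-dA_a\big).$$
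Apply (\ref{amgm}) to both terms.
\end{proof}

\subsection{Splitting the metrics}\label{splitting}
Let $f$ be a minimal diffeomorphism with graph $X$ and projections $h_1,h_2$. Normalize its Hopf differential as
$$\phi=4(h_1^*\sigma_1)^{2,0}=-4(h_2^*\sigma_2)^{2,0}.$$
In a coordinate $w=u+iv$, a symmetric tensor $q$ has $4q^{2,0}=(q_{uu}-q_{vv}-2iq_{uv})\,dw^2$. So where $\phi=dw^2$,
\begin{equation}\label{normal}
h_1^*\sigma_1=\lambda_1|dw|^2+du^2,\qquad h_2^*\sigma_2=\lambda_2|dw|^2+dv^2,
\end{equation}
and $\lambda_1,\lambda_2>0$ because the $h_i$ are diffeomorphisms. At a zero of $\phi$, the continuous tensors $du^2$ and $dv^2$ vanish and both $h_i^*\sigma_i$ are conformal. Setting $\alpha=(h_1)_*du$ and $\beta=(h_2)_*dv$, we obtain
\begin{equation}\label{split}
\sigma_1=a_1+\alpha^2,\qquad \sigma_2=a_2+\beta^2,
\end{equation}
where $a_i$ is a continuous metric for which $h_i:X\to(\D,a_i)$ is conformal. In particular $f:(\D,a_1)\to(\D,a_2)$ is conformal, and computing on $X$ gives
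\begin{equation}\label{own}
\int_\D e_{a_1}(\alpha^2)+\int_\D e_{a_2}(\beta^2)=\|\phi\|.
\end{equation}
This includes the case $\phi\equiv0$, in which $\alpha=\beta=0$.

\subsection{Foliations}
Let $\phi\not\equiv0$ be a holomorphic quadratic differential on a Riemann surface $X$ homeomorphic to a disk. Its \emph{vertical} and \emph{horizontal leaves} are the maximal curves, in the complement of the zeros, along which $du=0$ and $dv=0$ respectively. The following is standard; see \cite{St}, in particular \S14.

\begin{prop}\label{leaves}
No leaf is closed, and a vertical leaf meets a horizontal leaf at most once. All but countably many leaves are properly embedded lines in $X$.
\end{prop}

We recall the reason. The metric $|\phi|$ is flat with cone angles greater than $2\pi$, so Gauss-Bonnet forbids a simple geodesic polygon with at most two corners. This gives the first sentence. A half-leaf can therefore accumulate only at zeros, since otherwise it would cross a short perpendicular segment twice. Hence it either leaves every compact set for good, or runs into a zero along one of the finitely many prongs there.

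By the proposition, the leaves perpendicular to an open segment $I$ of a leaf sweep out an open \emph{strip} $S(I)$ on which $w$ has a single-valued injective branch. We need two familiar consequences.

\begin{lem}\label{height}
If a piecewise $C^1$ path $\gamma$ in $X$ joins the endpoints of a compact segment $J$ of a vertical leaf, then $\int_\gamma|dv|\geq\int_J|dv|$.
\end{lem}

\begin{proof}
Let $I$ be $J$ without its endpoints. A properly embedded horizontal leaf through $I$ separates $X$ and crosses $J$ exactly once, so it meets $\gamma$. Thus $v\circ\gamma$, which is a well-defined function on $\gamma^{-1}(S(I))$, takes all but countably many values of the interval $v(I)$. The integral of $|(v\circ\gamma)'|$ is then at least the length of that interval.
\end{proof}

\begin{lem}\label{fubini}
There is a measure $m$ without atoms on the set of vertical leaves such that, for every Borel one-form $\omega$,
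$$\int_X|du\wedge\omega|=\int\Big(\int_\ell|\omega|\Big)\,dm(\ell).$$
\end{lem}

\begin{proof}
Choose open horizontal segments $I_1,I_2,\dots$ whose strips cover the complement of the zeros. Each vertical leaf contains exactly one point of the disjoint union of the sets $E_j=I_j\setminus\bigcup_{k<j}S(I_k)$. Let $m$ be $|du|$ on this union. Apply Fubini's theorem in the coordinates $(u,v)$ to the part of $S(I_j)$ lying over $E_j$, and sum over $j$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of the length-area inequality}
We write $|\omega|_0$ for the pointwise Euclidean norm of a one-form on $\D$.

\begin{proof}[Proof of Theorem B]
We may assume $\phi\not\equiv0$. Identify $X$ with $\D$ by the diffeomorphism $h_1$, so that $\alpha=du$ and $f^*\beta=dv$. By Lemma \ref{fubini}, it suffices to show that
\begin{equation}\label{leafwise}
\int_\ell|dv|\leq\int_\ell|g^*\beta|
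\end{equation}
for almost every vertical leaf $\ell$.

First apply Lemma \ref{fubini} to the Euclidean unit form $\omega$ orthogonal to $\alpha$. Along vertical leaves $|\omega|$ is Euclidean arclength, so
$$\int\operatorname{length}(\ell)\,dm(\ell)=\int_\D|\alpha|_0\,dx\,dy<\infty.$$
Almost every leaf is thus a proper line $\ell:\R\to\D$ of finite Euclidean length, and so converges at each end to a point of $\partial\D$. Fix such a leaf. The curves $f\circ\ell$ and $g\circ\ell$ have the same limits $\zeta_\pm\in\partial\D$ at $\pm\infty$. We do not need $\zeta_+$ and $\zeta_-$ to be distinct.

Next, for $\zeta\in\partial\D$, consider the arcs $C_r=\{z\in\D:|z-\zeta|=r\}$. Cauchy-Schwarz gives the Courant-Lebesgue estimate
$$\int_0^1\Big(\int_{C_r}|\beta|\Big)^2\,\frac{dr}{r}\leq\pi\int_\D|\beta|_0^2\,dx\,dy<\infty,$$
and therefore $\liminf_{r\to0}\int_{C_r}|\beta|=0$.

Given $t,\epsilon>0$, choose such arcs $C^\pm$ about $\zeta_\pm$ with $\int_{C^\pm}|\beta|<\epsilon$, and with radii smaller than the distances from $\zeta_\pm$ to $f(\ell(\pm t))$ and $g(\ell(\pm t))$. Then each of $f\circ\ell$ and $g\circ\ell$ meets $C^-$ before time $-t$ and meets $C^+$ after time $t$. Hence $\ell([-t,t])$ lies in a compact segment $J$ of $\ell$ such that the endpoints of $f(J)$ are joined by a path $\gamma$ made of an arc of $C^-$, an arc of $g\circ\ell$, and an arc of $C^+$. Lemma \ref{height}, applied to $f^{-1}\circ\gamma$, yields
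$$\int_{\ell([-t,t])}|dv|\leq\int_J|dv|\leq\int_\gamma|\beta|\leq\int_\ell|g^*\beta|+2\epsilon.$$
Letting $\epsilon\to0$ and $t\to\infty$ proves (\ref{leafwise}).
\end{proof}

\subsection{Proof of uniqueness}\label{uniqueness}
Let $f$ and $g$ be minimal diffeomorphisms that have integrable Hopf differentials and extend the same homeomorphism of $\partial\D$. For $f$ we keep the notation of Section \ref{splitting}. For $g$, denote the normalized Hopf differential by $\phi'$ and write the splitting (\ref{split}) as
$$\sigma_1=b_1+\alpha'^2,\qquad\sigma_2=b_2+\beta'^2.$$

\begin{prop}\label{same}
If $\alpha,\beta,\alpha',\beta'\in L^2(\D)$, then $a_i$ and $b_i$ are proportional at every point, for $i=1,2$. Consequently $T=h_2^{-1}\circ g\circ h_1:X\to X$ is conformal.
\end{prop}

\begin{proof}
Since $g:(\D,b_1)\to(\D,b_2)$ is conformal, (\ref{amgm}) and Theorem B give
$$\int_\D e_{b_1}(\alpha^2)+\int_\D e_{b_2}(\beta^2)=\int_\D e_{b_1}\big(\alpha^2+(g^*\beta)^2\big)\geq\int_\D|\alpha\wedge g^*\beta|\geq\|\phi\|.$$
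Add to this the same estimate with $f$ and $g$ interchanged. Then use Lemma \ref{exchange} once for $\sigma_1$ and once for $\sigma_2$, followed by (\ref{own}):
\begin{align*}
\|\phi\|+\|\phi'\|
&\leq\int_\D\big(e_{b_1}(\alpha^2)+e_{a_1}(\alpha'^2)\big)+\int_\D\big(e_{b_2}(\beta^2)+e_{a_2}(\beta'^2)\big)\\
&\leq\int_\D\big(e_{a_1}(\alpha^2)+e_{b_1}(\alpha'^2)\big)+\int_\D\big(e_{a_2}(\beta^2)+e_{b_2}(\beta'^2)\big)
=\|\phi\|+\|\phi'\|.
\end{align*}
The two ends are finite and the integrands are continuous, so equality holds everywhere in both uses of Lemma \ref{exchange}. This proves the first claim. It follows that $g:(\D,a_1)\to(\D,a_2)$ is conformal, and hence so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Identify $X$ conformally with $\D$ so that $h_1$ and $h_2$ are $K$-quasiconformal. The forms $du$ and $dv$ have squared $L^2$ norm $\|\phi\|$, and a $K$-quasiconformal diffeomorphism multiplies this quantity by at most $K$. So $\alpha,\beta\in L^2(\D)$, and likewise $\alpha',\beta'\in L^2(\D)$. By Proposition \ref{same}, $T$ is a conformal diffeomorphism of $\D$. The quasiconformal maps $h_i$ extend to homeomorphisms of $\overline\D$, and $g=h_2\circ h_1^{-1}$ on $\partial\D$, so $T$ fixes $\partial\D$ pointwise. Thus $T$ is the identity, which means that $g=f$.
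\end{proof}

\section{The general situation}\label{general}

\subsection{Uniqueness without quasiconformality}
Quasiconformality entered only in the last paragraph, to check the $L^2$ condition and to identify $T$. For conformal metrics the $L^2$ condition is automatic. To identify $T$ we use Ker\'ekj\'art\'o's theorem: a homeomorphism of $\overline\D$ of finite order is topologically conjugate to an element of $O(2)$ (see \cite{CK}). In particular, it is the identity if it fixes $\partial\D$ pointwise.

\begin{proof}[Proof of Theorem A$^+$]
We use the notation of Section \ref{uniqueness}. As $\sigma_1$ is conformal, we may compute the $L^2$ norm of $\alpha$ with $\sigma_1$. By (\ref{normal}),
$$\int_\D|\alpha|_0^2\,dx\,dy=2\int_\D e_{\sigma_1}(\alpha^2)=\int_X\sqrt{\frac{\lambda_1}{1+\lambda_1}}\;|\phi|\leq\|\phi\|.$$
The same computation applies to $\beta,\alpha',\beta'$, so the conclusions of Proposition \ref{same} hold. The map $h_1\circ T\circ h_1^{-1}=f^{-1}\circ g$ extends to a homeomorphism of $\overline\D$ that fixes $\partial\D$ pointwise. In particular $T$ preserves orientation and is holomorphic. If $\phi\equiv0$, then $a_1=\sigma_1$, so $f^{-1}\circ g$ is a M\"obius transformation and must be the identity.

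Suppose $\phi\not\equiv0$. Since $a_1$ and $b_1$ are proportional, $(h_1,g\circ h_1)=(h_1,h_2\circ T)$ is a conformal parametrization of the graph of $g$. The Hopf differentials of its components therefore cancel, which says that $T^*\phi=\phi$. No nonzero entire function is integrable, so $X$ is conformally a disk and $T$ is a M\"obius transformation of it. If $T$ were hyperbolic or parabolic, a small disk would have infinitely many disjoint iterates of equal positive $|\phi|$-area, contradicting $\|\phi\|<\infty$. So $T(z)=cz$ in a suitable uniformizing coordinate. If $\phi$ vanishes to order $n\geq0$ at $z=0$, then $T^*\phi=\phi$ gives $c^{n+2}=1$. Hence $f^{-1}\circ g$ has finite order, and it is the identity by Ker\'ekj\'art\'o's theorem.
\end{proof}

\subsection{The meaning of quasiconformality}\label{convention}
Suppose that $\sigma_1,\sigma_2$ are conformal, or just of bounded dilatation with respect to the Euclidean metric, and that $f$ is quasiconformal in the ordinary sense. Then the induced metric $\sigma_1+f^*\sigma_2$ has bounded dilatation too. So $X$ is conformally a disk, and $h_1$ and $h_2=f\circ h_1$ are quasiconformal. The converse is clear, and thus our definition is the usual one for such metrics.

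For arbitrary metrics, the condition has to be placed on the projections, as it is in the proof in \cite{S}, and not on $f$ alone. Indeed, the flow of $(1-|z|^2)\,\partial_x$ is smooth on $\overline\D$ and fixes $\partial\D$ pointwise. On $\D$ it is smoothly conjugate to the translation flow of $\R\times(-1,1)$, so it preserves a flat metric $\sigma$. All of its time maps are then minimal diffeomorphisms of $(\D,\sigma)$ with zero Hopf differential, bounded dilatation, and the same boundary values. This example also shows that Theorem A$^+$ does not extend to arbitrary metrics.

\begin{thebibliography}{99}

\bibitem{BS}
F.~Bonsante and J.-M.~Schlenker.
\newblock Maximal surfaces and the universal Teichm\"uller space.
\newblock {\em Invent. Math.}, 182(2):279--333, 2010.

\bibitem{CK}
A.~Constantin and B.~Kolev.
\newblock The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere.
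\newblock {\em Enseign. Math. (2)}, 40:193--204, 1994.

\bibitem{Ga}
F.~P.~Gardiner.
\newblock Measured foliations and the minimal norm property for quadratic differentials.
\newblock {\em Acta Math.}, 152:57--76, 1984.

\bibitem{GM}
F.~P.~Gardiner and H.~Masur.
\newblock Extremal length geometry of Teichm\"uller space.
\newblock {\em Complex Variables Theory Appl.}, 16:209--237, 1991.

\bibitem{M}
V.~Markovi\'c.
\newblock Uniqueness of minimal diffeomorphisms between surfaces.
\newblock {\em Bull. Lond. Math. Soc.}, 53(4):1196--1204, 2021.

\bibitem{MM}
V.~Markovi\'c and M.~Mateljevi\'c.
\newblock A new version of the main inequality and the uniqueness of harmonic maps.
\newblock {\em J. Anal. Math.}, 79:315--334, 1999.

\bibitem{Mi}
Y.~N.~Minsky.
\newblock Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds.
\newblock {\em Topology}, 32(3):625--647, 1993.

\bibitem{RS}
E.~Reich and K.~Strebel.
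\newblock Extremal quasiconformal mappings with given boundary values.
\newblock In {\em Contributions to Analysis}, pages 375--391. Academic Press, New York, 1974.

\bibitem{S}
N.~Sagman.
\newblock Minimal diffeomorphisms with $L^1$ Hopf differentials.
\newblock arXiv:2310.00778, 2023.

\bibitem{SS}
N.~Sagman and D.~\v Sari\'c.
\newblock Holomorphic realizations of pairs of foliations on Riemann surfaces.
\newblock arXiv:2609.12217, 2026.

\bibitem{SSh}
D.~\v Sari\'c and T.~Shima.
\newblock Intersection numbers between horizontal foliations of quadratic differentials.
\newblock arXiv:2506.14943, 2025.

\bibitem{St}
K.~Strebel.
\newblock {\em Quadratic Differentials}.
\newblock Springer-Verlag, Berlin, 1984.

\bibitem{St2}
K.~Strebel.
\newblock The mapping by heights for quadratic differentials in the disk.
\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I Math.}, 18:155--190, 1993.

\end{thebibliography}

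\end{document}
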